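\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\renewcommand{\thesubsection}{(\thesection\alph{subsection})}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}

\title{Fukaya Categories of Arbitrary Real Hyperplane Arrangements}
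\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polarized real hyperplane arrangement $\V$ determines a stop $\xi$ on the complement $M(\V)$ of its complexification. Lee--Li--Liu--Mak computed the partially wrapped Fukaya category $\W(M(\V),\xi)$ when $\V$ is simple. We remove this hypothesis. For every $\V$, the bounded feasible chambers generate $\W(M(\V),\xi)$, and their Fukaya $A_\infty$-algebra is quasi-isomorphic over $\Z$ to an explicit dg algebra, made of magnitude cochains on the graph of chambers. This algebra is formal if and only if $\V$ is simple. We also compute the fully wrapped Fukaya category of $M(\V)$.
\end{abstract}

\section{Introduction}

\subsection{Main Results.}
Complements of hyperplane arrangements are among the most accessible very affine varieties. Lee--Li--Liu--Mak \cite{LLLM} computed their partially wrapped Fukaya categories when the hyperplanes are real and cross normally. The second condition fails in many natural examples, such as irreducible reflection arrangements of rank at least two. In this paper we treat all real arrangements.

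A \emph{polarized hyperplane arrangement} $\V$ consists of $n$ distinct hyperplanes in $\R^d$, with equations $\ell_i=\langle a_i,\cdot\rangle+\eta_i$ whose normals $a_i$ span $\R^d$, and a linear function $\xi$ which is non-constant on every flat of positive dimension. It is \emph{simple} if every flat of codimension $k$ lies on exactly $k$ hyperplanes. Let $H_i\subset\C^d$ be the complexified hyperplanes, and put
\[
M(\V)=\C^d\setminus\bigcup_{i=1}^nH_i .
\]
A sign sequence $\alpha\in\{+,-\}^n$ is \emph{feasible} if the set $L_\alpha=\{x\in\R^d\mid\alpha(i)\ell_i(x)>0\text{ for all }i\}$ is non-empty. We then call $\alpha$ a chamber, and write $\Delta_\alpha$ for the closure of $L_\alpha$. Let $\sF$ be the set of chambers, and $\sP\subset\sF$ the set of \emph{bounded} ones, on which $\xi$ is bounded above. A distant fibre of $\xi$ defines a stop, also denoted by $\xi$ (Section \ref{ss:def}). The Lagrangians $L_\alpha$ with $\alpha\in\sP$ are objects of $\W(M(\V),\xi)$.

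\paragraph{Conventions.} Coefficients are in $\Z$, and gradings come from $dz_1\wedge\dots\wedge dz_d$. Floer complexes between discs carry an additional grading by \emph{weight}: a chord has weight $m\in\Z^n$ if $\arg\ell_i$ changes by $-\pi m_i$ along it. All functors below preserve weights. We write $\mathbf 1=(1,\dots,1)$.

\begin{theorem}[Generation, Theorem \ref{thm:main}]\label{thm:A}
For every polarized hyperplane arrangement $\V$, the Lagrangians $\{L_\alpha\}_{\alpha\in\sP}$ generate $\W(M(\V),\xi)$.
\end{theorem}

Let $d_{\alpha\beta}$ be the number of hyperplanes separating two chambers. Say that $\beta$ is \emph{between} $\alpha$ and $\gamma$ if $d_{\alpha\beta}+d_{\beta\gamma}=d_{\alpha\gamma}$. Let $\Omega$ be the path algebra of the quiver with vertex set $\sF$ and one arrow $c_{\alpha\beta}$ of degree $1$ for each ordered pair $\alpha\neq\beta$, with differential
\begin{equation}\label{eq:Omega}
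dc_{\alpha\gamma}=\sum_{\substack{\beta\text{ between }\alpha\text{ and }\gamma\\ \beta\ne\alpha,\gamma}}c_{\alpha\beta}\,c_{\beta\gamma}.
\end{equation}
The weight of $c_{\alpha\beta}$ is the indicator vector of $\{i\mid\alpha(i)\ne\beta(i)\}$. Write $e_\alpha$ for the vertex idempotents, and put
\[
\Omega(\V)=\bigoplus_{\alpha,\beta\in\sP}e_\alpha\Omega e_\beta .
\]
Dually, let $A$ be the ring with $\Z$-basis $\{g_{\alpha\beta}\}_{\alpha,\beta\in\sF}$, in which $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$ if $\beta$ is between $\alpha$ and $\gamma$, and all other products vanish. Let $S_\alpha$ be the $A$-module $\Z$ placed at the vertex $\alpha$. Let $D^b_\sP(A)$ be the bounded derived category of finitely generated $A$-modules with cohomology supported at the vertices in $\sP$.

\begin{theorem}[Chamber algebra, Theorem \ref{thm:main}]\label{thm:B}
For every $\V$ there is a quasi-isomorphism
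\[
\widetilde{\mathcal B}_\V:=\bigoplus_{\alpha,\beta\in\sP}\mathit{CW}^*(L_\alpha,L_\beta)\simeq\Omega(\V)
\]
of $A_\infty$-algebras, and an equivalence $\W(M(\V),\xi)^{\mathit{perf}}\simeq D^b_\sP(A)$ sending $L_\alpha$ to $S_\alpha$.
\end{theorem}

In particular, the category depends only on the sets of sign sequences $\sP\subset\sF$. For simple $\V$, the algebra $\Omega(\V)$ is quasi-isomorphic to the convolution algebra $\widetilde B(\V)$ of \cite{BLPPW}, and Theorems \ref{thm:A} and \ref{thm:B} reduce to the main theorems of \cite{LLLM}. That case is an input to our proof.

For a non-empty face $F$ of $\Delta_\alpha$, let $J_F=\{i\mid F\subset H_i\}$. Call $m\in\Z_{\ge0}^n$ \emph{$\alpha$-admissible} if for every $k\ge1$ we have $\{i\mid m_i\ge k\}=J_{F_k}$ for some face $F_k$ of $\Delta_\alpha$, possibly $\Delta_\alpha$ itself. In that case put $\deg m=\sum_k\codim F_k$.

\begin{theorem}[Formality, Theorem \ref{thm:formal}]\label{thm:C}
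Let $\alpha,\beta\in\sP$. The group $\mathit{HW}^*(L_\alpha,L_\beta)$ is free. It has one generator, of degree $\deg m$, for each $\alpha$-admissible $m$ whose odd entries are exactly in the positions where $\alpha$ and $\beta$ differ. The algebra $\widetilde{\mathcal B}_\V$ is formal if and only if $\V$ is simple.
\end{theorem}

To remove the stop, we pass to the cone $c\V$. This is the central arrangement in $\R^{d+1}$ with equations $z_0$ and $\langle a_i,z\rangle+\eta_iz_0$, polarized by $\xi-Cz_0$ for large $C$. Its bounded chambers are the cones over those of $\V$, and its weights have an extra entry $m_0$. By Theorem \ref{thm:C}, each $e_\alpha\Omega(c\V)e_\alpha$ has a cohomology generator $\varsigma_\alpha$ of weight $2\cdot\mathbf 1$ and degree $2d+2$. Write $\Omega(c\V)[\varsigma^{-1}]$ for the derived localization at these classes.

\begin{theorem}[Full wrapping, Section \ref{sec:full}]\label{thm:D}
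The fully wrapped category $\W(M(\V))$ is generated by $\{L_\alpha\}_{\alpha\in\sP}$. Their endomorphism algebra is quasi-isomorphic to the part of $\Omega(c\V)[\varsigma^{-1}]$ with $m_0=0$.

The fully wrapped group $\mathit{HW}^*(L_\alpha,L_\beta)$ is free. Its generators correspond to those $m\in\Z^n$, with odd entries exactly where $\alpha$ and $\beta$ differ, for which $\hat m=(0,m)+2k\cdot\mathbf 1$ is $\alpha$-admissible in $c\V$ when $k\gg0$. The degree of this generator is $\deg\hat m-2k(d+1)$.
\end{theorem}

We do not treat arrangements that are not defined over $\R$, nor non-zero functions $\xi$ that fail to be polarizations.

\subsection{Motivations.}
Lauda--Licata--Manion \cite{LLM} conjectured that the convolution algebras $\widetilde B(\V)$, which come from smooth hypertoric geometry \cite{BLPW,BLPPW}, describe Fukaya categories of arrangement complements. They proved this for cyclic arrangements, and \cite{LLLM} settled the simple case. Lekili--Polishchuk \cite{LP} had earlier computed the fully wrapped category of a generic arrangement, and McBreen--Shende--Zhou \cite{MSZ} treated normal crossing toric arrangements. Theorem \ref{thm:C} shows that beyond the simple case the cohomology ring alone does not describe the chamber algebra.

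The algebra that replaces it is known in metric geometry. The complex $\Omega$ is the magnitude cochain algebra \cite{Hepworth} of the tope graph, and $A$ is the distance algebra of Asao--Ivanov \cite{AI}. The magnitude homology of tope graphs was studied by Koizumi--Liu \cite{KL} and determined by Koizumi \cite{Koizumi}. Liu \cite{Liu} found the mod $2$ cup product for central arrangements. The first assertion of Theorem \ref{thm:C} is thus Koizumi's theorem, transported through Theorem \ref{thm:B}. For a reflection arrangement, $A$ is a covering of the nilCoxeter algebra, whose cohomology was computed in type $A$ by Benson \cite{Benson}. To our knowledge, these algebras have not previously been related to Floer theory of arrangement complements.

\subsection{Idea of the Proof.}
Consider three lines through the origin of $\R^2$. Translating one of them gives a simple arrangement $\V_s$ with one new chamber, a small triangle. We find a plurisubharmonic function on $M(\V_s)$ which has $M(\V)$ as a sublevel set, and for which the triangle is the cocore of the only remaining critical handle. Hence $\W(M(\V),\xi)$ is the quotient of $\W(M(\V_s),\xi)$ by the triangle. Under Koszul duality the triangle is a simple module over the ring $A$ of $\V_s$. Dividing by it amounts to forgetting one vertex, and this leaves exactly the ring $A$ of $\V$.

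Two difficulties appear in higher dimensions. First, the stop also grows under the perturbation. We show that each of its new handles arrives together with a subcritical handle of the total space, and that such a pair does not change the category. Second, some new chambers are not bounded, so they are not objects. A semi-orthogonal decomposition shows that they can be ignored.

\subsection{Outline.}
Section \ref{sec:recall} lists the results we use on Fukaya categories. Section \ref{sec:morse} develops Morse theory for Stein domains stopped by a linear function, and Section \ref{sec:degen} applies it to degenerations of arrangements. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:compute}, and Theorem \ref{thm:D} in Section \ref{sec:full}.

\section{Recollection of Sector Theory}\label{sec:recall}

We use the framework of Ganatra--Pardon--Shende \cite{GPS1,GPS2}, and identify a Liouville domain with its completion. From now on $\W$ stands for $\W^{\mathit{perf}}$, and quotient categories are split-closed. A \emph{Liouville pair} $(X,\fp)$ is a Liouville domain with a compact hypersurface $\fp\subset\partial X$ that is a Liouville domain for some contact form. We need the following facts.

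\begin{enumerate}[(W1)]
\item A smooth family of Liouville pairs induces an equivalence of categories. It identifies the two ends of any family of cylindrical exact Lagrangians avoiding the stop. Replacing $\fp$ by its core does not change the category \cite[\S1.1]{GPS2}.
\item If $L'$ is obtained by moving $\partial L$ once, positively and transversely, through a smooth Legendrian point of the stop, there is an exact triangle $L'\to L\to D\to$, where $D$ is the linking disc at that point \cite[Theorem 1.10]{GPS2}.
\item If $\mathfrak f\subset\mathfrak g$ are stops and $\mathfrak g\setminus\mathfrak f$ is mostly Legendrian, then $\W(X,\mathfrak f)$ is the quotient of $\W(X,\mathfrak g)$ by the linking discs of $\mathfrak g\setminus\mathfrak f$ \cite[Theorem 1.20]{GPS2}.
\item Gluing two Weinstein sectors along a Weinstein boundary component, away from a mostly Legendrian stop, gives a homotopy pushout of categories \cite[Theorem 1.28]{GPS2}.
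\item There is a fully faithful K\"unneth functor $\W(X)\otimes\W(Y)\to\W(X\times Y)$, and likewise with stops \cite[Theorem 1.5]{GPS2}.
\item The \emph{relative core} is the set of points whose Liouville trajectory stays in $X$ or leaves through the stop. A Lagrangian $L$ disjoint from it is a zero object. Indeed, by (W5) it suffices to consider $L\times i\R$. The isotopy from $L\times i\R$ to a zero object used in the proof of \cite[Theorem 1.13]{GPS2} meets the stop only over points of $L$ in the relative core.
\end{enumerate}

The next statement is a stopped form of Viterbo restriction \cite[\S11.1]{GPS2}.

\begin{proposition}\label{prop:handle}
Let $(X^-,\fp)$ be Weinstein up to deformation. Obtain $X^+$ by attaching Weinstein handles along disjoint isotropic spheres away from $\fp$. Then $\W(X^-,\fp)$ is the quotient of $\W(X^+,\fp)$ by the cocores of the new critical handles. The quotient functor fixes every Lagrangian of $X^-$ whose boundary misses the attaching spheres.
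\end{proposition}

\begin{proof}
Thicken the attaching spheres to a Weinstein hypersurface $N$. Let $E$ be the union of the handles, regarded as sectors $T^*D^k\times\C^{d-k}$. By (W4), $\W(X^+,\fp)$ is the pushout of $\W(X^-,\fp\sqcup N)\leftarrow\W(N)\to\W(E)$. The category $\W(E)$ is generated by the cocores of the critical handles. Dividing the pushout by these cocores therefore gives $\W(X^-,\fp\sqcup N)$ modulo the image of $\W(N)$. That image is generated by the linking discs of $N$, so the quotient is $\W(X^-,\fp)$ by (W3). A Lagrangian missing the spheres is an object of $\W(X^-,\fp\sqcup N)$ once $N$ is thin, which gives the last assertion.
\end{proof}

\section{Morse Theory for Stopped Stein Domains}\label{sec:morse}

\subsection{The Stop of a Linear Function.}
Let $M\subset\C^d$ be open, let $w$ be a non-constant affine function, and let $\phi$ be a strictly plurisubharmonic exhaustion of $M$. The Liouville form is $\lambda=-d^{\C}\phi$, and its Liouville field is the K\"ahler gradient of $\phi$. Put
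\[
X_r=\{\phi\le r\},\qquad \fp_r=\{\phi=r,\ w\in[0,\infty)\}.
\]

\begin{definition}
A point is \emph{polar} if $\partial\phi=\mu\,dw$ there for some $\mu\in\C$. A polar point is \emph{bad} if $\mu=0$, or if $w=0$, or if $w\in(0,\infty)$ and $\rRe\mu\le0$. A level of $\phi$ is \emph{regular} if it contains no bad point.
\end{definition}

The set of bad points is closed. We will use the following test:
\begin{equation}\label{eq:test}
\text{a point is not bad if some tangent vector $v$ has $d\phi(v)>0$ and $dw(v)\in\{0,w\}$.}
\end{equation}
Indeed, such a point is either not polar or satisfies $\rRe(\mu w)>0$.

The proof of the next lemma adapts the construction of Milnor open books in \cite{CNP}.

\begin{lemma}\label{lem:page}
If $r$ is regular, then $(X_r,\fp_r)$ is a Liouville pair which is Weinstein up to deformation. The zeros of the Liouville field of $\fp_r$ are its polar points, and $w$ decreases along all other trajectories. Smooth families of regular levels give smooth families of pairs.
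\end{lemma}

\begin{proof}
Write $w=w_1+iw_2$. Let $\mathsf R$ be the Reeb field of $\partial X_r$, and let $u$ be the projection of $\nabla w_1$ to the contact hyperplanes. The zeros of $u$ are the polar points. At such a point $dw_2(\mathsf R)$ is a positive multiple of $\rRe\mu$, since $\mathsf R$ is a positive multiple of $J\nabla\phi$.

The contact form $e^{-cw_1}\lambda$ has Reeb field $e^{cw_1}(\mathsf R+cJu)$, and
\[
dw_2(\mathsf R+cJu)=dw_2(\mathsf R)+c|u|^2=:\tau .
\]
By regularity and compactness, $\tau>0$ on $\fp_r$ for large $c$. Moreover $u\ne0$ where $w=0$. So $\fp_r$ is a smooth hypersurface with boundary, transverse to this Reeb field, and hence symplectic. Contracting $d(e^{-cw_1}\lambda)$ with $u$ shows that its Liouville field is $-u/\tau$. This field points outward along $\{w=0\}$ and is gradient-like for $-w_1$.

A zero is non-degenerate if it is a non-degenerate critical point of $\phi$ on its fibre of $w$. By Sard's theorem this holds at all zeros after a small perturbation of $\phi$. Finally, $c$ can be chosen uniformly in compact families.
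\end{proof}

\subsection{Crossing a Bad Level.}
We consider two kinds of bad points $q$.
\begin{itemize}
\item \emph{Type I}: a non-degenerate critical point of index $d$ with $w(q)\notin[0,\infty)$.
\item \emph{Type II}: a point $q=(q',0)$, in affine coordinates $(z',w)$, near which $\phi=\phi'(z')+g(|w|^2)$. Here $g'>0$, and $q'$ is a non-degenerate critical point of $\phi'$.
\end{itemize}
Near a point of type II the polar points are the $(q',w)$, and only $q$ is bad. So points of both types are isolated among the bad points. A point of type II is a critical point of index at most $d-1$.

\begin{proposition}\label{prop:cross}
Suppose that all bad points on the level $r$ are of type I or II. For small $\epsilon>0$, the category $\W(X_{r-\epsilon},\fp_{r-\epsilon})$ is the quotient of $\W(X_{r+\epsilon},\fp_{r+\epsilon})$ by the unstable manifolds of the points of type I.

Let $L$ be a properly embedded Lagrangian, invariant under the gradient flow, which avoids $\{w\in[0,\infty)\}$ and these bad points. Then the quotient functor sends $L\cap X_{r+\epsilon}$ to $L\cap X_{r-\epsilon}$.
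\end{proposition}

\begin{proof}
Choose $w_0>0$ so that the level $r$ has no polar point with $0<w\le w_0$, and put $\fq_t=\fp_t\cap\{w\ge w_0\}$. The proof of Lemma \ref{lem:page} shows that the $\fq_t$ form a smooth family of Liouville hypersurfaces for $t$ near $r$, including $t=r$.

For small $\epsilon$, the parts of the unstable manifolds of our critical points inside $X_{r+\epsilon}$ lie in small disjoint charts, away from all the $\fq_t$. The backward gradient flow therefore carries the family $\fq_t$ to an isotopy of Liouville hypersurfaces in $\partial X_{r-\epsilon}$ that misses the attaching spheres. By (W1) and Proposition \ref{prop:handle}, $\W(X_{r-\epsilon},\fq_{r-\epsilon})$ is the quotient of $\W(X_{r+\epsilon},\fq_{r+\epsilon})$ by the cocores of type I, and $L$ is restricted as claimed. It remains to replace $\fq$ by $\fp$ on both levels.

On the lower level there are no polar points with $0\le w\le w_0$. So $\fp_{r-\epsilon}$ and $\fq_{r-\epsilon}$ have the same core.

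On the upper level there is one such polar point $q^+=(q',w^+)$ for each $q$ of type II. Near $q^+$, the hypersurface $\fp_{r+\epsilon}$ is a graph over the $z'$-coordinates, on which $\lambda$ restricts to $-d^\C\phi'$. Its Liouville trajectories are thus those of $\phi'$. The core of $\fp_{r+\epsilon}$ is obtained from that of $\fq_{r+\epsilon}$ by adding the stable manifolds of the points $q^+$. By (W3), it suffices to show that the linking disc $D$ at $q^+$ is zero when $\phi'$ has index $d-1$.

Let $U'$ be the unstable manifold of $q'$, which is Lagrangian. The unstable manifold of $q$ is $U'\times\C$. Its boundary meets $\fp_{r+\epsilon}$ in the unstable manifold of $q^+$, so it meets the core of $\fp_{r+\epsilon}$ only at $q^+$. Consider the conical Lagrangians
\[
U_\theta=U'\times e^{i\theta}\R,\qquad -\pi/2\le\theta\le\pi/2 .
\]
Their boundaries cross that core once, positively and transversely, at $q^+$. By (W2), $D$ is the cone of a morphism $U_{\pi/2}\to U_{-\pi/2}$. Both of these Lagrangians meet the relative core only at $q$. Near $q$ the flow preserves $\arg w$, so there the relative core lies in $\{w\in[0,\infty)\}$. A small Hamiltonian isotopy, supported near $q$ and decreasing $\rRe w$ there, displaces $U_{\pm\pi/2}$ from it. Both are zero by (W6), and hence so is $D$.
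\end{proof}

\section{Degenerations of Hyperplane Arrangements}\label{sec:degen}

\subsection{The Stopped Manifold.}\label{ss:def}
Choose $C$ with $C>\xi(p)+2$ for every vertex $p$ of $\V$, and put $w=\xi-C$. As in \cite{LLLM}, give $M(\V)$ the potential $\psi=\sum_i(|\ell_i|^2+|\ell_i|^{-2})$. We will see that all high levels of $\psi$ are regular. The stopped manifold $(M(\V),\xi)$ is the pair $(X_r,\fp_r)$ for $r\gg0$.

Let $\V_s$ be the arrangement with equations $\ell_i^s=\ell_i+sb_i$, where $b\in\R^n$ is generic and $0\le s\le s_0$. For small $s_0$ and $s>0$, the arrangement $\V_s$ is simple, and $\xi$ separates its vertices and is less than $C-2$ on them. Its chambers form a set $\sF_s\supset\sF$. Whether a chamber is bounded depends only on its recession cone
\[
R_\alpha=\{v\in\R^d\mid\alpha(i)\langle a_i,v\rangle\ge0\text{ for all }i\},
\]
so its bounded chambers satisfy $\sP_s\cap\sF=\sP$. On $M_s=M(\V_s)$ we consider the potential $\psi_s$ defined as above, and also
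\[
\varphi_s=\tfrac12|z|^2-\sum_i\log|\ell_i^s|,\qquad
\phi_{s,\delta}=\varphi_s+K\sqrt{|w|^2+\delta^2}\qquad(K\ge0,\ 0<\delta\le1).
\]
All of these are invariant under conjugation. The real locus is therefore invariant under their gradient flows, and $\lambda$ vanishes on it.

\begin{lemma}\label{lem:escape}
\begin{enumerate}[(i)]
\item There is a constant $\rho$, independent of $s$, such that at each $z\in M_s$ with $|z|\ge\rho$ some vector $v$ satisfies $|v|\le2|z|$, $dw(v)=w$, $d\varphi_s(v)\ge1$ and $d\psi_s(v)>0$.
\item Fix $s$ and a point $z_0$ on one of the hyperplanes. At each $z\in M_s$ close to $z_0$, some vector $v=O(|z-z_0|)$ satisfies $d\varphi_s(v)\ge\frac12$ and $d\psi_s(v)>0$. Unless $z_0$ is a vertex, it also satisfies $dw(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a large number $\Lambda$. One of the intervals $[\Lambda^k,\Lambda^{k+1})$, $1\le k\le n+1$, contains none of the numbers $|\ell_i^s(z)|$. Let $I=\{i\mid|\ell_i^s(z)|<\Lambda^k\}$, and let $V_I\subset\C^d$ be the common kernel of the $a_i$ with $i\in I$.

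The point $z$ lies within $O(\Lambda^k)$ of $V_I$, with a constant independent of $\Lambda$. For large $|z|$ this forces $V_I\ne0$, and then $\xi|_{V_I}\ne0$. So there is $v\in V_I$ with $\xi(v)=w(z)$ and $|v-z|=O(\Lambda^k)$. We have $d\ell_i^s(v)=0$ for $i\in I$, and $d\ell_i^s(v)/\ell_i^s=1+O(1/\Lambda)$ for the remaining indices, of which there is at least one. These have $|\ell_i^s|>1$, so $d\psi_s(v)>0$. Also $d\varphi_s(v)=|z|^2+O(|z|)$.

(ii) Let $\pi$ be an affine projection to the intersection of the hyperplanes through $z_0$. If that flat has positive dimension, choose $\pi$ to preserve $\xi$. Take $v=\pi(z)-z$. Then $d\ell_i^s(v)=-\ell_i^s$ for the hyperplanes through $z_0$, and the derivatives of all other terms tend to zero as $z\to z_0$.
\end{proof}

Fix $s$ and $K$. Near a vertex only critical points can be bad, since $\rRe w<0$ there. So Lemma \ref{lem:escape} and \eqref{eq:test} confine the bad points of all convex combinations of $\psi_s$ and $\phi_{s,\delta}$ to one compact subset of $M_s$, independent of $\delta$. By (W1), the high levels of $\phi_{s,\delta}$ also compute $\W(M_s,\xi)$, with the same objects $L_\alpha$. In the same way, the result does not depend on $C$ or on the Euclidean metric used in $\varphi_s$.

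\begin{remark}
This is the usual stop of the superpotential $\xi$. Add to the potential a convex increasing function of $\rRe w$ that vanishes for $\rRe w\le0$. By \eqref{eq:test}, high levels remain regular. As the added function becomes steep, $X_r$ shrinks to $X_r\cap\{\rRe\xi\le C\}$, and $\fp_r$ shrinks to the fibre $\xi^{-1}(C)$ in its boundary. This is the description used in \cite{LLLM}.
\end{remark}

\subsection{The Bad Points of the Potential.}
The following lemma is a variant of Varchenko's theorem that the critical points of a real master function are real \cite{Varchenko}.

\begin{lemma}\label{lem:real}
The following holds for all sufficiently large $K$, uniformly in $s$ and $\delta$. The bad points of $\phi_{s,\delta}$ with $|w|\ge2\delta$ are the minima $p_\alpha$ of $\phi_{s,\delta}|_{L_\alpha}$ for $\alpha\in\sP_s$. Each $p_\alpha$ is of type I, with unstable manifold $L_\alpha$.
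\end{lemma}

\begin{proof}
Bad points lie in $\{|z|<\rho\}$, and $\rho$ does not depend on $K$. Put
\[
\varepsilon(z)=\min_B\max_{i\in B}|\ell_i^s(z)|,
\]
where $B$ runs over the index sets of bases among the normals. The normals $a_i$ with $|\ell_i^s(z)|<\varepsilon(z)$ do not span. Hence they annihilate a vector $v$ with $\xi(v)=1$, which can be taken from a fixed finite list. At a polar point we have $\partial\varphi_s=\nu\,dw$ for some $\nu$, and evaluating on $v$ gives
\begin{equation}\label{eq:nu}
|\nu|\le C_1\bigl(1+\varepsilon(z)^{-1}\bigr),\qquad \mu=\nu+\frac{K\bar w}{2\sqrt{|w|^2+\delta^2}},
\end{equation}
with $C_1$ independent of $s$, $\delta$ and $K$.

If $|w|\ge2\delta$, the last term has modulus at least $K/\sqrt5$, and it is positive when $w$ is. At a bad point, therefore, $\varepsilon(z)=O(1/K)$. For large $K$ such a point is close to a vertex, so $\rRe w<-1$ and the point is critical.

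At this point $z=x+iy$, consider the quadratic form on $\R^d$ given by
\[
Q(u)=|u|^2+\frac{K\,\xi(u)^2}{\sqrt{|w|^2+\delta^2}}-\sum_i\frac{\langle a_i,u\rangle^2}{|\ell_i^s|^2}.
\]
Its positive terms are $O(K)|u|^2$. The sum is at least a constant multiple of $|u|^2/\varepsilon(z)^2$, hence of $K^2|u|^2$. So $Q$ is negative definite for large $K$. On the other hand
\[
0=\frac{d}{dt}\Big|_{t=1}\phi_{s,\delta}(x+ity)=Q(y).
\]
Thus $y=0$, and $Q$ is the Hessian in the imaginary directions.

On each $L_\alpha$ the potential is proper with positive definite Hessian. It has a unique critical point there, which is critical in $M_s$ by symmetry. If $\alpha\notin\sP_s$, some extreme ray of $R_\alpha$ is spanned by a vector $v$ with $\xi(v)=1$, again from a finite list. No $|\ell_i^s|$ decreases along $v$. So $d\phi_{s,\delta}(v)\le\rho|v|-K/2<0$ at all points of $L_\alpha$ with $|z|<\rho$ and $w<-1$, and $L_\alpha$ contains no bad point with $|w|\ge2\delta$.

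If $\alpha\in\sP_s$, then $w<-2$ on $L_\alpha$, and $p_\alpha$ is non-degenerate of index $d$. Every trajectory in $L_\alpha$ comes from $p_\alpha$, so $L_\alpha$ is its unstable manifold.
\end{proof}

\begin{lemma}\label{lem:split}
The following holds for all sufficiently large $K$, uniformly in $s$. Fix $s$ and a regular value $R$ of $\varphi_s|_{\{w=0\}}$. For small $\delta$, one can modify $\phi_{s,\delta}$ on a compact subset of $\{|w|<1\}$, away from the level $R$, to obtain a strictly plurisubharmonic function $\tilde\phi$ whose bad points are the $p_\alpha$ and finitely many points of type II.
\end{lemma}

\begin{proof}
The critical set of $\varphi_s|_{\{w=0\}}$ is compact by Lemma \ref{lem:escape}. Perturb $\varphi_s$ slightly in a small neighbourhood of this set, to a function $\varphi$ whose restriction to $\{w=0\}$ is Morse. This preserves the estimates in Lemma \ref{lem:real}. On $\{w=0\}$ the function $\varepsilon(z)$ is bounded below independently of $s$. So \eqref{eq:nu} gives $|\partial_w\varphi|<C_2$ near each critical point $q=(q',0)$ of the restriction, with $C_2$ independent of $s$.

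Fix a cutoff function $\chi_2$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For each $q$, choose a cutoff $\chi_1(z')$ with small support, equal to $1$ near $q'$, and put
\[
f=\chi_1(z')\,\chi_2(|w|/\delta)\,\bigl(\varphi(z',w)-\varphi(z',0)\bigr).
\]
Define $\tilde\phi=\varphi+K\sqrt{|w|^2+\delta^2}-\sum_q f$.

As $\delta\to0$, the function $f$ and its $z'$-derivatives are $O(\delta)$, and its mixed second derivatives are $O(1)$. Moreover $|\partial_wf|\le C_3$ and $|\partial_w\partial_{\bar w}f|\le C_3/\delta$, where $C_3$ depends only on $C_2$ and $\chi_2$. On $\{|w|\le3\delta\}$ we have
\[
\partial_w\partial_{\bar w}\sqrt{|w|^2+\delta^2}\ge\frac1{13\delta}.
\]
Take $K>13(C_2+C_3)$. Then $\tilde\phi$ is strictly plurisubharmonic for small $\delta$.

It remains to examine bad points with $|w|\le3\delta$. By Lemma \ref{lem:escape} they lie in a fixed compact subset of $M_s$. They are polar, so as $\delta\to0$ they approach the points $q$, near which $\chi_1=1$. If $2\delta\le|w|\le3\delta$, then $|\partial_w(\varphi-f)|<K/\sqrt5$, and the point is not bad. If $|w|\le2\delta$, then $\tilde\phi=\varphi(z',0)+K\sqrt{|w|^2+\delta^2}$. So the only bad point is $q$, which is of type II.
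\end{proof}

\subsection{Localization.}

\begin{theorem}\label{thm:loc}
For small $s>0$, the category $\W(M(\V),\xi)$ is the quotient of $\W(M(\V_s),\xi)$ by the chambers $L_\alpha$ with $\alpha\in\sP_s\setminus\sP$. The quotient functor sends $L_\alpha$ to $L_\alpha$ for $\alpha\in\sP$.
\end{theorem}

\begin{proof}
Fix $K$ as in Lemmas \ref{lem:real} and \ref{lem:split}. Let $Z\subset M_0$ be a compact set outside which the vectors of Lemma \ref{lem:escape} exclude bad points for $s=0$ and all $\delta$. It meets every $L_\alpha$ with $\alpha\in\sP$. Choose $R>1+\max_Z\phi_{0,1}$.

On $\{\varphi_s\le R\}$, the functions $|z|$ and $|\ell_i^s|^{-1}$ are bounded independently of $s$. For small $s$ this set therefore lies in a fixed compact subset of $M_0$, and misses $L_\alpha$ for every $\alpha\in\sF_s\setminus\sF$. On that compact subset, $\phi_{s,\delta}-\phi_{0,\delta}=\varphi_s-\varphi_0$ tends to zero in $C^1$, independently of $\delta$. The same test vectors then show that there is $s_1>0$ with the following properties for all $s\in[0,s_1]$:
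\begin{itemize}
\item $R$ is a regular level of $\phi_{s,\delta}$ for all $\delta$, and a regular value of $\varphi_s|_{\{w=0\}}$;
\item $p_\alpha$ lies below the level $R$ if $\alpha\in\sP$, and above it if $\alpha\in\sP_s\setminus\sP$.
\end{itemize}
By (W1), the level $R$ of $\phi_{s,\delta}$ computes $\W(M(\V),\xi)$, compatibly with the chambers in $\sP$.

Now fix $s\in(0,s_1]$, and choose $\delta$ and $\tilde\phi$ by Lemma \ref{lem:split}. High levels of $\tilde\phi$ compute $\W(M(\V_s),\xi)$. Descend from a high level to the level $R$, using (W1) on regular intervals and Proposition \ref{prop:cross} at the finitely many bad levels. Each $L_\alpha$ is preserved until we reach $p_\alpha$, where it is the cocore that is divided out. The points $p_\alpha$ that we cross are those with $\alpha\in\sP_s\setminus\sP$.
\end{proof}

\section{Computing Floer Cohomologies}\label{sec:compute}

\subsection{The Algebras $A$ and $\Omega$.}
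We use right modules and write $e_\alpha=g_{\alpha\alpha}$. The ring $A$ is graded by weight in the same way as $\Omega$. The normalized bar resolution identifies $\Omega$ with the derived endomorphism algebra of $\bigoplus_\alpha S_\alpha$ (cf.\ \cite{AI}), so that
\[
\RHom_A(S_\alpha,S_\beta)=e_\alpha\Omega e_\beta .
\]
Since $A\cong A^{\mathrm{op}}$, the convention for the order of composition does not matter. The category $D^b_\sP(A)$ is split-closed, and the $S_\alpha$ with $\alpha\in\sP$ generate it under shifts and cones. Hence $D^b_\sP(A)\simeq\Perf\Omega(\V)$.

Call $J\subset\{1,\dots,n\}$ a \emph{gate} for $\alpha$ if, for each chamber $\gamma$, the sign sequence $\pi\gamma$ which equals $\gamma$ on $J$ and $\alpha$ off $J$ is a chamber. There are two examples.
\begin{itemize}
\item $J=J_F$ for a face $F$ of $\Delta_\alpha$. To see this, move slightly from a relative interior point of $F$ towards $L_\gamma$.
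\item $J=\{i\mid\langle a_i,v\rangle=0\}$ for $v\in R_\alpha$. To see this, move far from a point of $L_\gamma$ in the direction $v$.
\end{itemize}
Let $I_\alpha^J$ be the quotient of $e_\alpha A$ spanned by the $g_{\alpha\gamma}$ with $\gamma|_J=\alpha|_J$.

\begin{lemma}\label{lem:gate}
If $J$ is a gate for $\alpha$, then $\RHom_A(S_\alpha,S_\beta)\to\RHom_A(I_\alpha^J,S_\beta)$ is quasi-isomorphic to the projection onto the weights supported in $J$. In particular, the target vanishes unless $\beta$ agrees with $\alpha$ off $J$.
\end{lemma}

\begin{proof}
Let $e$ be the sum of the idempotents of the chambers that agree with $\alpha$ off $J$. Right multiplication by $g_{\pi\gamma,\gamma}$ is an isomorphism $eAe_{\pi\gamma}\to eAe_\gamma$. So $eA$ is a projective left $eAe$-module, and $S_\alpha\otimes^{\mathbf L}_{eAe}eA=I_\alpha^J$. By adjunction, the target is $\RHom_{eAe}(S_\alpha,S_\beta e)$. Its bar complex is spanned by the paths through chambers that agree with $\alpha$ off $J$. These are the paths from $\alpha$ whose weight is supported in $J$.
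\end{proof}

The next result is due to Koizumi \cite{Koizumi}, who also argues by localization and periodicity. We include a proof because we need the periodicity in multiplicative form.

\begin{proposition}\label{prop:ext}
The weight $m$ part of $H^*(e_\alpha\Omega)$ is $\Z$, in degree $\deg m$, if $m$ is $\alpha$-admissible. Otherwise it is zero. If the arrangement is central, then left multiplication by a class $\zeta\in H^d(e_\alpha\Omega e_{-\alpha})$ of weight $\mathbf 1$ gives isomorphisms
\begin{equation}\label{eq:period}
H^{*-d}(e_{-\alpha}\Omega)_{m-\mathbf 1}\cong H^*(e_\alpha\Omega)_m\qquad(m\ge\mathbf 1).
\end{equation}
\end{proposition}

\begin{proof}
Passing to the cone and to the weight $(0,m)$ changes neither the complex nor admissibility. So we may assume that the arrangement is central. Put $I^F=I_\alpha^{J_F}$. The natural surjections, with incidence signs, form a complex
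\[
e_\alpha A=I^{\Delta_\alpha}\longrightarrow\bigoplus_{\codim F=1}I^F\longrightarrow\dots\longrightarrow I^{\{0\}}=S_\alpha .
\]
Its component at a chamber $\gamma$ is the augmented cellular chain complex of a cross-section of the cone $\Delta_\alpha$, relative to the facets whose hyperplanes separate $\gamma$ from $\alpha$.

If $\gamma=\alpha$, there are no such facets, and the component is acyclic. If $\gamma\ne\pm\alpha$, choose the cross-section so that its affine span meets $L_\gamma$. The facets in question are then those visible from an outside point. They form a ball, so the component is again acyclic. If $\gamma=-\alpha$, only the top cell remains. The complex is thus a resolution of $S_{-\alpha}$, and it defines $\zeta$. By Lemma \ref{lem:gate}, the isomorphism \eqref{eq:period} holds for every $m$ whose support lies in no $J_F$ with $F\ne\{0\}$.

Now use induction on $|m|=\sum m_i$, the case $m=0$ being clear. Let $G=\Delta_\alpha\cap\bigcap_{m_i>0}H_i$. The weight $m$ complex involves only chambers that agree with $\alpha$ off $J_G$. We may therefore replace the arrangement by $\{H_i\}_{i\in J_G}$, modulo the span of $G$, and assume $G=\{0\}$. Then \eqref{eq:period} holds for $m$. Both sides vanish unless $m\ge\mathbf 1$. Finally, $m$ is $\alpha$-admissible exactly when $m-\mathbf 1$ is $(-\alpha)$-admissible, and the degrees then differ by the rank.
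\end{proof}

\subsection{The Simple Case.}
Suppose that $\V$ is simple. The convolution algebra $\widetilde B(\V)$ can be described as follows. It has a basis element from $\alpha$ to $\beta$ for each $m\in\Z^n_{\ge0}$ such that $\Delta_\alpha\cap\bigcap_{m_i>0}H_i\ne\emptyset$ and the odd entries of $m$ are exactly where $\alpha$ and $\beta$ differ. This element has degree $|m|$. The product of composable basis elements adds their weights, and is zero if the sum does not index a basis element.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{LLLM}}]\label{thm:LLLM}
If $\V$ is simple, then $\{L_\alpha\}_{\alpha\in\sP}$ generates $\W(M(\V),\xi)$. There is a quasi-isomorphism $\widetilde{\mathcal B}_\V\simeq\widetilde B(\V)$ that respects the idempotents and the weights.
\end{theorem}

\begin{lemma}\label{lem:simple}
If $\V$ is simple, then $\Omega(\V)\simeq\widetilde B(\V)$.
\end{lemma}

\begin{proof}
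Let $\widetilde B$ be defined as above, but using all chambers. By simplicity, its basis is indexed by the admissible weights, and these satisfy $\deg m=|m|$. The weight $m$ part of $\Omega$ lives in degrees at most $|m|$. By Proposition \ref{prop:ext}, projection to the top cohomology in each weight is a quasi-isomorphism of dg algebras $\Omega\to H^*(\Omega)$. The target is generated by the $c_{\alpha\beta}$ with $d_{\alpha\beta}=1$, subject to the relations \eqref{eq:Omega} for $d_{\alpha\gamma}=2$.

If $\alpha$ and $\beta$ differ only in position $i$, send $c_{\alpha\beta}$ to $\prod_{j<i}\alpha(j)$ times the corresponding basis element of $\widetilde B$. Consider a relation with $d_{\alpha\gamma}=2$. If both intermediate sign sequences are feasible, the signs make its two terms cancel. If not, then $\Delta_\alpha\cap\Delta_\gamma=\emptyset$ by simplicity, and each term maps to zero.

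We obtain a homomorphism $H^*(\Omega)\to\widetilde B$. It is surjective, since each basis element is a product of wall crossings around one face. The weight spaces on both sides are free of the same rank, so it is an isomorphism. Now restrict to the idempotents in $\sP$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}.}
Regard $\xi$ as a vector, and let $v_\alpha$ be the point of $R_\alpha$ nearest to it. Then $\xi(v_\alpha)=|v_\alpha|^2$, and $v_\alpha=0$ exactly when $\alpha\in\sP$. For $\alpha\notin\sP$, put
\[
J(\alpha)=\{i\mid\langle a_i,v_\alpha\rangle=0\},\qquad I_\alpha=I_\alpha^{J(\alpha)}.
\]
Let $\mathcal N\subset D^b(A)$ be the triangulated subcategory generated by these modules.

\begin{lemma}\label{lem:sod}
\begin{enumerate}[(i)]
\item The kernel of $I_\alpha\to S_\alpha$ is supported at chambers $\beta$ for which $\operatorname{dist}(\xi,R_\beta)>\operatorname{dist}(\xi,R_\alpha)$.
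\item $\RHom(\mathcal N,D^b_\sP(A))=0$, and $\mathcal N$ and $D^b_\sP(A)$ together generate $D^b(A)$. Thus $D^b_\sP(A)\simeq D^b(A)/\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R'\supset R_\alpha$ be the cone defined by the inequalities indexed by $J(\alpha)$ alone. The two cones agree near $v_\alpha$, so $v_\alpha$ is also the unique point of $R'$ nearest to $\xi$. If $\beta\ne\alpha$ agrees with $\alpha$ on $J(\alpha)$, then $R_\beta\subset R'$ and $v_\alpha\notin R_\beta$.

(ii) If $\beta$ agrees with $\alpha$ off $J(\alpha)$, then $v_\alpha\in R_\beta$, so $\beta\notin\sP$. Lemma \ref{lem:gate} now gives the orthogonality. Generation follows from (i), by descending induction on $\operatorname{dist}(\xi,R_\alpha)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\V$ there is an equivalence $\W(M(\V),\xi)\simeq D^b_\sP(A)$ which sends $L_\alpha$ to $S_\alpha$ for $\alpha\in\sP$. Consequently these Lagrangians generate under shifts and cones, and $\widetilde{\mathcal B}_\V\simeq\Omega(\V)$.
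\end{theorem}

\begin{proof}
Let $A_s$, $I^s_\alpha$ and $\mathcal N_s$ be the objects above for $\V_s$. Theorem \ref{thm:loc}, Theorem \ref{thm:LLLM} and Lemmas \ref{lem:simple} and \ref{lem:sod} give
\begin{equation}\label{eq:quot}
\W(M(\V),\xi)\simeq D^b(A_s)\big/\bigl\langle\mathcal N_s,\ S_\alpha\ (\alpha\in\sP_s\setminus\sP)\bigr\rangle .
\end{equation}
Put $e=\sum_{\alpha\in\sF}e_\alpha\in A_s$. Betweenness depends only on sign sequences, so $eA_se=A$. The exact functor $N\mapsto Ne$ exhibits the category of finitely generated $A$-modules as a Serre quotient of that of $A_s$-modules. By \cite[Theorem 3.2]{Miyachi}, it induces an equivalence
\[
D^b(A_s)/\mathcal S\simeq D^b(A),\qquad\text{where }\mathcal S=\langle S_\alpha\mid\alpha\in\sF_s\setminus\sF\rangle .
\]

Let $\alpha\in\sF_s\setminus\sP_s$. If $\alpha\in\sF$, then $I_\alpha^se=I_\alpha$. If $\alpha\notin\sF$, then $I_\alpha^se=0$. For otherwise some chamber of $\V$ would agree with $\alpha$ on $J(\alpha)$, and moving far from it in the direction $v_\alpha$ would show that $\alpha\in\sF$.

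In the second case $I_\alpha^s$ is thus supported on $\sF_s\setminus\sF$. By Lemma \ref{lem:sod}(i), these modules and the $S_\alpha$ with $\alpha\in\sP_s\setminus\sP$ generate $\mathcal S$. So the denominator in \eqref{eq:quot} is $\langle\mathcal N_s,\mathcal S\rangle$. Dividing first by $\mathcal S$, we obtain $D^b(A)/\mathcal N\simeq D^b_\sP(A)$. Each step preserves the objects indexed by $\sP$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}.}
The Floer cohomology groups are given by Theorem \ref{thm:main} and Proposition \ref{prop:ext}. Formality in the simple case is Theorem \ref{thm:LLLM}. It remains to prove the converse.

\begin{theorem}\label{thm:formal}
If $\V$ is not simple, then $\Omega(\V)\otimes\Bbbk$ is not formal for any field $\Bbbk$. In particular, $\widetilde{\mathcal B}_\V$ is not formal.
\end{theorem}

\begin{proof}
Assume that it is formal, and let $\mathsf H$ be its cohomology ring. The proof has three steps.

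\paragraph{Step 1: the Hilbert matrix has a polynomial inverse.}
For $\alpha\in\sP$, project $e_\alpha A$ to $D^b_\sP(A)$ using Lemma \ref{lem:sod}. The result is a perfect $\Omega(\V)$-module with cohomology $\Z$, placed in degree $0$ at the vertex $\alpha$. Formality turns it into a perfect dg $\mathsf H$-module with one-dimensional cohomology. Since $\mathsf H^{<0}=0$ and $\mathsf H^0=\Bbbk^\sP$, all higher operations on a minimal model of this module vanish for degree reasons. So it is the simple module at $\alpha$.

It follows that $\operatorname{Tor}^{\mathsf H}(\mathsf H^0,\mathsf H^0)$ is finite-dimensional. Hence the minimal resolutions of the simple modules, graded by degree and weight, are finite. The matrix
\[
h_{\alpha\beta}=\sum_{k,m}\dim(e_\alpha\mathsf H^ke_\beta)_m\;t^kq_1^{m_1}\cdots q_n^{m_n}\qquad(\alpha,\beta\in\sP)
\]
therefore has an inverse with polynomial entries.

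\paragraph{Step 2: a block of the matrix.}
Among the flats that lie on more hyperplanes than their codimension, choose one, $Y$, of least codimension $r$. Let $J$ index the hyperplanes containing it. Then $N:=|J|>r\ge2$.

Some $\alpha\in\sP$ has a face $G$ that is open in $Y$. To find it, choose $d$ independent hyperplanes through a vertex in $Y$, of which $r$ contain $Y$. On one of the simplicial cones that they cut out, $\xi$ is bounded above. That cone has a face open in $Y$, and so does one of the chambers inside it.

Set $q_i=q$ for $i\in J$, and $q_i=0$ otherwise. The matrix $h$ becomes block diagonal. Consider the block formed by the bounded chambers that agree with $\alpha$ off $J$. Each of them has $G$ as a face. A face $F\supsetneq G$ satisfies $|J_F|=\codim F$ by the minimality of $r$. By Proposition \ref{prop:ext}, the entries of the block are power series in $\mathsf x=qt$ and $\mathsf y=q^Nt^r$. These two monomials are multiplicatively independent, because $N>r$. So the inverse of the block is polynomial in $\mathsf x$ and $\mathsf y$.

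\paragraph{Step 3: behaviour at infinity.}
Set $\mathsf y=0$. We obtain a matrix $h'(\mathsf x)$ with polynomial inverse, whose entries are
\[
h'_{\beta\gamma}=\sum_F\Bigl(\frac{\mathsf x}{1-\mathsf x^2}\Bigr)^{d_{\beta\gamma}}\Bigl(\frac{\mathsf x^2}{1-\mathsf x^2}\Bigr)^{\codim F-d_{\beta\gamma}}.
\]
Here $F\supsetneq G$ runs over the common faces of $\Delta_\beta$ and $\Delta_\gamma$. As $\mathsf x\to\infty$, the off-diagonal entries tend to $0$. By Euler's relation, the diagonal entries tend to
\[
\sum_{F\supsetneq G}(-1)^{\codim F}=(-1)^{r-1}.
\]
So the polynomial inverse of $h'$ is bounded at infinity, and hence constant. But $h'$ is not constant: since $r\ge2$, some facet strictly contains $G$ and contributes to the coefficient of $\mathsf x^2$ on the diagonal. This is a contradiction.
\end{proof}

\section{Removing the Stop}\label{sec:full}

\subsection{Central Arrangements.}
For a central arrangement, the circle action turns stop removal into the inversion of one class. The use of the wrap-once natural transformation for this purpose goes back to Seidel \cite{Seidel}; see also \cite{Sylvan}.

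\begin{proposition}\label{prop:central}
Let $\V$ be central, and let $\varsigma_\alpha=\zeta^2$ be the generator of weight $2\cdot\mathbf 1$ in $\mathit{HW}^*(L_\alpha,L_\alpha)$. Then $\W(M(\V))$ is the quotient of $\W(M(\V),\xi)$ by the cones of the $\varsigma_\alpha$, $\alpha\in\sP$. Its morphism groups between chambers are the direct limits of the partially wrapped ones under composition with $\varsigma_\alpha$.
\end{proposition}

\begin{proof}
Use a high level $(X,\fp)$ of the potential $\varphi_0$.

\paragraph{Step 1: a natural transformation.}
The rotation $z\mapsto e^{it}z$ preserves $\lambda$. Its Hamiltonian on $X$ is $h=|z|^2-n$, which is positive on $\fp$ if $C$ is large. Choose a rotation-invariant function $h_+$ on the completion, linear and non-negative at infinity, which equals $h$ near the cone over $S^1\cdot\fp$. Let $\sigma_t$ be its flow, and put $\sigma=\sigma_{2\pi}$.

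The functions $h$ and $h_+$ Poisson commute. So $\sigma$ is also the time $2\pi$ flow of $h_+-h$, which is stationary near $\fp$. Hence $\sigma$ acts on $\W(X,\fp)$ as the identity, up to a shift of degree and a shift of weight by $\pm2\cdot\mathbf 1$.

For each Lagrangian object $L$, the non-negative isotopy $\sigma_tL$ has a continuation element $\kappa_L:\sigma L\to L$ \cite[\S3]{GPS1}. These elements have three properties.
\begin{enumerate}[(a)]
\item Each $\kappa_L$ becomes invertible in $\W(X)$, by the definition of that category.
\item For each $a\in\mathit{HW}^*(L,L')$ we have $\kappa_{L'}\circ\sigma(a)=a\circ\kappa_L$. It suffices to check this for $a\in\mathit{HF}^*(L,L')$, where the stop plays no role. For small $t$, both sides of the corresponding identity for $\sigma_t$ are the image of $a$ under the isotopy isomorphism $\mathit{HF}^*(L,L')\cong\mathit{HF}^*(\sigma_tL,L')$. The general case follows by subdividing $[0,2\pi]$, since continuation elements compose.
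\item If $D$ is a linking disc of the core of $\fp$, then $\kappa_D=0$. Indeed, $\kappa_D$ factors through $\sigma_\pi D$. This disc lies in the cone over a small neighbourhood of a point of $-\fp$, so it is zero by (W6).
\end{enumerate}

\paragraph{Step 2: the quotient.}
By (W3), $\W(X)$ is the quotient of $\W(X,\fp)$ by the thick subcategory $\mathcal K$ generated by the linking discs. By (b) and (c), the cohomological functor
\[
\varinjlim_k\Hom^*(\sigma^kL_\alpha,-)
\]
vanishes on $\mathcal K$. By (a), the maps in the sequence $\sigma^kL_\alpha$ have cones in $\mathcal K$. So this functor computes morphisms from $L_\alpha$ in the quotient by $\mathcal K$.

By (b), all these cones are shifts of the cone of $\kappa_{L_\alpha}$. The same argument therefore applies to the subcategory $\mathcal K'\subset\mathcal K$ generated by the cones of the $\kappa_{L_\alpha}$, $\alpha\in\sP$. The two quotients have the same morphisms between generators, so they are equivalent.

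\paragraph{Step 3: identifying the class.}
View $\kappa_{L_\alpha}$ as an endomorphism of $L_\alpha$ of weight $\pm2\cdot\mathbf 1$. By Theorem \ref{thm:C}, it equals $j\varsigma_\alpha$ for some integer $j$, which is zero if the sign is negative. By (a), $j$ is invertible in the fully wrapped ring $\mathit{HW}^*(L_\alpha,L_\alpha)$. To conclude that $j=\pm1$, it suffices to find an exact Lagrangian torus $T$ meeting $L_\alpha$ transversely in one point. For then $\mathit{HF}^*(L_\alpha,T)=\Z$ is a unital module over that ring.

Choose a complete flag of faces of $\Delta_\alpha$, and linear coordinates in which the face of dimension $k$ spans $\{z_{k+1}=\dots=z_d=0\}$ and lies in $\{z_k\ge0\}$. Substitute $t^kz_k$ for $z_k$, and rescale each $\ell_i$ by a positive constant. As $t\to0$, each $\ell_i$ tends to plus or minus a coordinate function. Let $N_k$ be the number of indices for which the limit is $\pm z_k$. Then $N_k>0$, since some hyperplane contains the face of dimension $k-1$ but not that of dimension $k$.

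Use the Euclidean metric of the new coordinates in $\varphi_0$, as Section \ref{ss:def} allows. The symplectic form is then standard, and
\[
\lambda=\sum_k|z_k|^2\,d\arg z_k-\sum_id\arg\ell_i .
\]
For small $t$, the torus $T=\{|z_k|^2=N_k\text{ for all }k\}$ lies in $M(\V)$, and $\lambda$ has zero periods on it. Its $2^d$ real points lie in distinct chambers, and the one with positive coordinates lies in $L_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}.}
Generation follows from Theorem \ref{thm:A} and (W3).

The map $(z,t)\mapsto(t,tz)$ is an isomorphism $M(\V)\times\C^*\to M(c\V)$. It carries $L_\alpha\times\R_{>0}$ to the cone over $L_\alpha$. The standard volume form pulls back to a product, namely $t^d\,dt\wedge dz_1\wedge\dots\wedge dz_d$.

We compare the Liouville structures. The potential $\psi$ of $M(c\V)$ and the product potential $\psi+|t|^2+|t|^{-2}$ are both sums of terms $|f|^2+|f|^{-2}$, where $f$ is a real invertible regular function. Choose a normal crossing compactification on which all these $f$ extend to maps to $\mathbb P^1$. Near a boundary point with local divisor $x_1\cdots x_k=0$, the derivative of each term along $-\sum x_j\partial_{x_j}$ tends to $+\infty$ or to $0$. The former happens for at least one term of each potential. Their linear interpolation thus has all its critical points in a compact set. It is invariant under conjugation, so it identifies the two wrapped categories compatibly with the chambers.

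By Theorem \ref{thm:B}, Proposition \ref{prop:central} and (W5), we now have
\[
\Omega(c\V)[\varsigma^{-1}]\simeq\Bigl(\bigoplus_{\alpha,\beta\in\sP}\mathit{CW}^*_{M(\V)}(L_\alpha,L_\beta)\Bigr)\otimes\mathit{CW}^*_{\C^*}(\R_{>0},\R_{>0}).
\]
The last factor is a Laurent polynomial ring, and the weight $m_0$ records twice the exponent of its variable. Taking the part with $m_0=0$ gives the asserted quasi-isomorphism. The cohomology is the direct limit under multiplication by $\varsigma_\alpha$. By \eqref{eq:period}, this multiplication takes the generator of weight $\hat m$ to plus or minus the generator of weight $\hat m+2\cdot\mathbf 1$. The description of the basis follows. \qed

\end{document}
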